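\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\vep}{\varepsilon}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\tr}{\operatorname{tr}}

\title[A parabolic Brunn--Minkowski inequality]
{The Brunn--Minkowski inequality for the parabolic capacity of the half heat operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40, 31C15, 35R11, 60J45}
\keywords{Brunn--Minkowski inequality, parabolic capacity, Minkowski convolution,
quasi-concavity, Cauchy process}

\begin{document}

\begin{abstract}
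We prove that the parabolic capacity of $\partial_t+(-\Delta)^{1/2}$ satisfies the
Brunn--Minkowski inequality, with the sharp exponent $1/n$, for arbitrary compact subsets of
space-time $\R^{n+1}$. The superlevel sets of the equilibrium potentials are superadditive as well.
Neither convexity nor monotonicity in time is assumed. Horizontal sets give the classical
Brunn--Minkowski inequality, and long cylinders give the inequality for the Riesz capacity of order
one. In between we obtain a Brunn--Minkowski inequality, with its equality cases, for the mean
volume of the Cauchy sausage at a fixed time. We also obtain the space-time quasi-concavity of
hitting probabilities of convex sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

The Brunn--Minkowski inequality states that
\begin{equation}\label{classical}
|K_0+K_1|^{1/n}\ge |K_0|^{1/n}+|K_1|^{1/n}
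\end{equation}
for nonempty compact sets $K_0,K_1\subset\R^n$. Many capacities of convex bodies obey the same law,
with the exponent dictated by their homogeneity. This was discovered by Borell for the Newtonian and
the logarithmic capacity \cite{B2,B3}, and the Newtonian equality case was settled in \cite{CJL}.
Later results cover the $p$-capacity \cite{CS}, the Riesz capacity of order one \cite{NR} and, very
recently, the $k$-Hessian capacities \cite{H1,H2}. All these capacities are elliptic. Borell's method
is to show that the superlevel sets of equilibrium potentials are superadditive, and then to read the
capacity from the potential at infinity.

On the parabolic side, Borell \cite{B1} proved the space-time quasi-concavity of the temperature in an
initially cold convex ring; see also \cite{CMS}. Ishige and Salani \cite{IS2} introduced parabolic
Minkowski convolutions to compare solutions in different bounded cylinders and to derive inequalities
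of Brunn--Minkowski type for them. Ishige, Liu and Salani \cite{ILS} extended the method to viscosity
solutions of fully nonlinear equations.

It is natural to ask whether a \emph{parabolic capacity} can satisfy the Brunn--Minkowski inequality.
The comparison theorem of \cite{ILS} requires solutions that are nondecreasing in time. A parabolic
capacity, however, is read from the equilibrium potential in the distant future, when the conductor
has disappeared and the potential decays. In that regime the time derivative has the wrong sign for the
level set argument. This is a real difficulty, since the free heat flow can destroy quasi-concavity
\cite{IS1}.

In this paper we answer the question for the half heat operator $\partial_t+(-\Delta)^{1/2}$. Among the
fractional heat operators it is the one invariant under the dilations of space-time, and hence the one
whose scaling matches Minkowski addition in $\R^{n+1}$. To our knowledge, no sharp Brunn--Minkowski
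inequality was previously known for a parabolic capacity, even for convex cylinders.

\subsection{Setting and main result}

Let $n\ge1$ and write $X=(x,t)\in\R^n\times\R$. The fundamental solution of
$\partial_t+(-\Delta)^{1/2}$ is
\[
P(X)=c_n\frac{t_+}{|X|^{n+1}}\quad(X\ne0),\qquad P(0)=0,
\]
where $c_n$ is chosen so that $\int_{\R^n}P(x,1)\,dx=1$. For a compact set $E\subset\R^{n+1}$, let $\M(E)$
be the set of finite nonnegative measures $\mu$ supported in $E$ such that $P*\mu\le1$ in $\R^{n+1}$. The
\emph{capacity} and the \emph{equilibrium potential} of $E$ are
\[
\capa(E)=\sup_{\mu\in\M(E)}\mu(E),\qquad
u_E(X)=\begin{cases}1&\text{if }X\in E,\\[2pt]
\displaystyle\sup_{\mu\in\M(E)}P*\mu(X)&\text{if }X\notin E.\end{cases}
\]
This is the $1/2$-caloric capacity defined by positive measures, which appears in the study of removable
singularities \cite{MP}.

\begin{thm}[Superadditivity of level sets]\label{thm level}
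Let $E_0,E_1\subset\R^{n+1}$ be nonempty compact sets. Then
\begin{equation}\label{level}
u_{E_0+E_1}(X_0+X_1)\ge\min\{u_{E_0}(X_0),\,u_{E_1}(X_1)\}
\quad\text{for all }X_0,X_1\in\R^{n+1}.
\end{equation}
\end{thm}

\begin{thm}[Brunn--Minkowski inequality]\label{thm BM}
Let $E_0,E_1\subset\R^{n+1}$ be nonempty compact sets. Then
\begin{equation}\label{BM}
\capa(E_0+E_1)^{1/n}\ge\capa(E_0)^{1/n}+\capa(E_1)^{1/n}.
\end{equation}
\end{thm}

The capacity is homogeneous of degree $n$, so homothetic convex sets give equality in \eqref{BM}. Moreover
$\capa(K\times\{0\})=|K|$, so \eqref{BM} contains \eqref{classical}. The proof does not use
\eqref{classical}.

Let us describe the argument. We work with the Minkowski convolution
\begin{equation}\label{conv}
(v_0\oplus v_1)(X)=\sup_{X_0+X_1=X}\min\{v_0(X_0),v_1(X_1)\}.
\end{equation}
Up to normalization, it corresponds to the time exponent $\alpha=1$ and the limiting power $p=-\infty$ in
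\cite{ILS}. We never insert it into the nonlocal equation. We use instead that $P$ is the positive part of a
harmonic function of $X$. This gives an equilibrium potential three properties:
\begin{itemize}
\item it is subharmonic in space-time outside the conductor;
\item it is harmonic after the last time of the conductor;
\item its value at a point outside the conductor depends only on the earlier part of the conductor.
\end{itemize}
For conductors made of finitely many horizontal layers, we prove \eqref{level} by induction on the number of
layers. Up to the last time of $E_0+E_1$, the third property allows us to delete a layer from one of the two
sets. After that time, the first two properties allow us to apply the maximum principle for the Laplacian.
General compact sets are then reached by approximation.

The fact that $\oplus$ preserves subharmonicity is the classical ingredient of Borell's method; see
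\cite{B2,CS,LS}. We prove the nonsmooth version that we need with the weights used for convex envelopes and
Minkowski convolutions in \cite{ALL,ILS}. When each set is a single layer, \eqref{level} also follows from the
Borell--Brascamp--Lieb inequality \cite{B0,BL}, because $P^{-1/n}$ is convex in $\{t>0\}$. The new point is the
induction in time.

\subsection{Applications to the Cauchy process}

Let $(C_r)_{r\ge0}$ be the isotropic Cauchy process in $\R^n$, that is, the right-continuous L\'evy process with
$C_0=0$ for which $C_r$ has density $P(\cdot,r)$. For a compact set $K\subset\R^n$ and $T\ge0$, the mean volume of
the \emph{Cauchy sausage} is
\[
S(K,T)=\mathbb E\,\Big|\bigcup_{0\le r\le T}(K+C_r)\Big|.
\]
It is the total heat at time $T$ in the half heat flow when $K$ is kept at temperature one and its complement is
initially cold. We check in Lemma~\ref{lem prob} that $S(K,T)=\capa(K\times[0,T])$.

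\begin{thm}[Cauchy sausages]\label{thm sausage}
Let $K_0,K_1\subset\R^n$ be nonempty compact sets and let $T_0,T_1\ge0$. Then
\begin{equation}\label{sausage}
S(K_0+K_1,T_0+T_1)^{1/n}\ge S(K_0,T_0)^{1/n}+S(K_1,T_1)^{1/n}.
\end{equation}
Suppose that both terms on the right are positive. Then equality holds if and only if $K_0$ is convex and there
are $c>0$ and $y\in\R^n$ such that $K_1=cK_0+y$ and $T_1=cT_0$.
\end{thm}

In particular $K\mapsto S(K,T)^{1/n}$ is concave on convex bodies at every fixed time $T$. The next statement is a
nonlocal counterpart of the theorem of \cite{B1}. It also covers moving conductors and the decay phase.

\begin{cor}[Space-time quasi-concavity]\label{cor qc}
If $E\subset\R^{n+1}$ is compact and convex, then all superlevel sets of $u_E$ are convex. In particular, for a
compact convex set $K\subset\R^n$, the function
\[
(x,t)\mapsto\mathbb P\,(x+C_r\in K\text{ for some }r\in[0,t])
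\]
is quasi-concave in $\R^n\times[0,\infty)$.
\end{cor}

In Section~\ref{sec app} we also show that balls are the only maximizers of $S(\cdot,T)$ among convex bodies of
given mean width. Letting $T\to\infty$ in \eqref{sausage}, we recover the inequality of Novaga and Ruffini
\cite{NR} without its convexity assumption.

The method depends on the harmonicity of the Poisson kernel. It does not settle the corresponding question for the
Wiener sausage or for stable processes of other orders. For sets that are not cylinders we give only a necessary
condition for equality in \eqref{BM}; see Proposition~\ref{prop rigid}.

\section{Preliminaries}

\subsection{Potentials}

We denote by $P_rf=P(\cdot,r)*f$ the Poisson semigroup on $\R^n$, with $P_0f=f$. For a nonempty compact set
$E\subset\R^{n+1}$ we put
\[
\tau(E)=\max\{t:(x,t)\in E\},\qquad E^\vep=\{X:\operatorname{dist}(X,E)\le\vep\}.
\]
The kernel $P$ is lower semicontinuous in $\R^{n+1}$ and continuous away from the origin.

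\begin{lem}[Properties of potentials]\label{lem pot}
Let $\mu$ be a finite nonnegative measure supported in a nonempty compact set $E$. Then $P*\mu$ is continuous,
locally semiconvex and subharmonic in $\R^{n+1}\setminus E$, and it tends to zero at infinity. It is harmonic in
$\{t>\tau(E)\}$, and
\begin{equation}\label{far}
\lim_{t\to\infty}t^n\,(P*\mu)(0,t)=c_n\,\mu(E).
\end{equation}
\end{lem}

\begin{proof}
Away from the origin $P=\max\{D,0\}$, where $D(X)=c_nt|X|^{-n-1}$ is harmonic. Let $B$ be a closed ball disjoint
from $E$. For $Y\in E$, the functions $D(\cdot-Y)$ are harmonic in $B$ and have uniformly bounded Hessians there.
Hence $P(\cdot-Y)$ is subharmonic in $B$, and $P(\cdot-Y)+C|\cdot|^2$ is convex in $B$ for a constant $C$
independent of $Y$. Both properties survive integration in $Y$. The remaining assertions follow from the formula
for $P$.
\end{proof}

If $X^*=(0,\tau(E)+1)$, then $P(X^*-\cdot)$ has a positive minimum on $E$. Therefore $\capa(E)<\infty$. The
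definitions show that $\capa(E)$ and $u_E$ are nondecreasing in $E$. They also give, for $c>0$ and
$b\in\R^{n+1}$,
\begin{equation}\label{scaling}
\capa(cE+b)=c^n\capa(E),\qquad u_{cE+b}(cX+b)=u_E(X).
\end{equation}
A measure $\sigma\otimes\delta_0$ has potential at most one exactly when $P_r\sigma\le1$ for all $r>0$, that is,
when $\sigma$ is bounded by Lebesgue measure. This proves $\capa(K\times\{0\})=|K|$.

\subsection{Two facts about subharmonic functions}

We use the following standard facts; see \cite{AG} for background.

\begin{enumerate}
\item[(S1)] Let $g$ be bounded and lower semicontinuous in an open set, and let $m_\rho g(X)$ be its mean on the
sphere $\partial B_\rho(X)$. If
\[
\limsup_{\rho\to0}\rho^{-2}\big(m_\rho g(X)-g(X)\big)\le0
\]
at every point $X$, then $g$ is superharmonic.
\item[(S2)] Let $v$ be bounded and upper semicontinuous in $\{t\ge T\}$ and subharmonic in $\{t>T\}$. Then
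$v(\cdot,T+r)\le P_r[v(\cdot,T)]$ for all $r>0$.
\end{enumerate}

For (S1), note that $g-\vep|X|^2-H$ has no local minimum if $\vep>0$ and $H$ is harmonic. For (S2), approximate
$v(\cdot,T)$ from above by bounded continuous functions and use the maximum principle for bounded functions in a
half-space.

\section{Discretization in time}

\subsection{Layered sets}

Fix $h>0$. A compact set $F\subset\R^n\times h\Z$ is called \emph{$h$-layered}. It has the form
$F=\bigcup_kA_k\times\{kh\}$, where the $A_k\subset\R^n$ are compact and all but finitely many are empty. Put
$\varphi_k=0$ for all $k$ preceding the first nonempty layer, and define recursively
\begin{equation}\label{recursion}
\varphi_k=\max\{\mathbf 1_{A_k},\,P_h\varphi_{k-1}\}=P_h\varphi_{k-1}+f_k,
\qquad f_k=\mathbf 1_{A_k}(1-P_h\varphi_{k-1}).
\end{equation}
We set
\[
\nu_F=\sum_k f_k\,dx\otimes\delta_{kh},\qquad
w_F=\begin{cases}1&\text{on }F,\\ P*\nu_F&\text{outside }F.\end{cases}
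\]
In particular $w_\emptyset=0$.

\begin{lem}[Potentials of layered sets]\label{lem layer}
Let $F$ be a nonempty $h$-layered set.
\begin{enumerate}
\item[(i)] We have $\nu_F\in\M(F)$, and $w_F<1$ outside $F$. Moreover
\begin{equation}\label{formula}
w_F(\cdot,kh+r)=P_r\varphi_k\quad\text{for }0\le r<h.
\end{equation}
If $kh=\tau(F)$, then \eqref{formula} holds for all $r\ge0$.
\item[(ii)] If $\widetilde F\supset F$ is $h$-layered, then $w_F\le w_{\widetilde F}$. If $b\in\R^n\times h\Z$, then
$w_{F+b}(X+b)=w_F(X)$.
\item[(iii)] Let $F'=F\cap\{t<\tau(F)\}$. Then $w_F=w_{F'}$ in $\{t\le\tau(F)\}\setminus F$.
\item[(iv)] Let $\nu=\sum_kg_k\,dx\otimes\delta_{kh}$, where $g_k\ge0$ is continuous and vanishes outside $A_k$. If
$P*\nu\le1$, then $P*\nu\le w_F$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{recursion}, each $\varphi_k$ is integrable, takes values in $[0,1]$, and equals
$\sum_{j\le k}P_{(k-j)h}f_j$. Hence
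\[
P*\nu_F(\cdot,kh+r)=P_r\varphi_k<1\quad\text{for }0<r\le h,
\]
and for all $r>0$ if $kh=\tau(F)$. Since $\varphi_k=1$ on $A_k$ and $\varphi_k=P_h\varphi_{k-1}$ elsewhere, we get
(i). Assertion (ii) follows from \eqref{recursion} and \eqref{formula}. For (iii), observe that
$\nu_F-\nu_{F'}$ is carried by $\{t=\tau(F)\}$, so its potential vanishes in $\{t\le\tau(F)\}$.

To prove (iv), let $\psi_k=\sum_{j\le k}P_{(k-j)h}g_j$. Then $P*\nu(\cdot,kh+r)=P_r\psi_k$ for $0<r\le h$. Letting
$r\to0$ gives $\psi_k\le1$. Also $\psi_k=P_h\psi_{k-1}$ outside $A_k$. Thus $\psi_k\le\varphi_k$ by induction, and
$P*\nu\le P*\nu_F\le w_F$.
\end{proof}

\subsection{Approximation of compact sets}

In the rest of this section, $E\subset\R^{n+1}$ is a nonempty compact set.

\begin{lem}[Compactness]\label{lem compact}
Let $F_j$ be $h_j$-layered sets with $F_j\subset E^{\delta_j}$, where $\delta_j\to0$. Then there are
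$\nu\in\M(E)$ and a subsequence along which $w_{F_j}\to P*\nu$ pointwise outside $E$. In particular,
\[
\limsup_{j\to\infty}w_{F_j}\le u_E\quad\text{in }\R^{n+1}.
\]
\end{lem}

\begin{proof}
For large $j$, the mass of $\nu_{F_j}$ is at most $\capa(E^1)$. So a subsequence converges weakly to a measure
$\nu$ supported in $E$. The lower semicontinuity of $P$ gives $P*\nu\le1$. Its continuity away from the origin gives
the convergence outside $E$. The last assertion follows by applying this to an arbitrary subsequence, since
$u_E=1$ on $E$.
\end{proof}

We approximate $E$ by the layered sets
\[
E^{\vep,h}=E^\vep\cap(\R^n\times h\Z).
\]

\begin{prop}[Equilibrium measure]\label{prop approx}
For every $\vep>0$ there is $h(E,\vep)\in(0,\vep)$ with the following property. If $\vep_j\to0$ and
$0<h_j\le h(E,\vep_j)$, then
\[
w_{E^{\vep_j,h_j}}\to u_E\quad\text{pointwise outside }E.
\]
Moreover there is $\mu_E\in\M(E)$ such that $u_E=P*\mu_E$ outside $E$ and $\mu_E(E)=\capa(E)$. In particular,
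\begin{equation}\label{reading}
\lim_{t\to\infty}t^nu_E(0,t)=c_n\capa(E).
\end{equation}
\end{prop}

\begin{proof}
Let $\rho_\vep$ be a standard mollifier supported in the ball $B_\vep\subset\R^{n+1}$. For $\mu\in\M(E)$, put
$f=\mu*\rho_\vep$. Then $f$ is supported in $E^\vep$ and $P*f\le1$. For fixed $\vep$, the sup norm and the
Lipschitz constant of $f$ are bounded independently of $\mu$. Consequently
\[
G(x,r,s)=P_r[f(\cdot,s)](x),\qquad r\ge0,
\]
is bounded and uniformly continuous, uniformly in $\mu$. It vanishes for $s$ outside a fixed bounded interval.

Let $\mu_h=h\sum_kf(\cdot,kh)\,dx\otimes\delta_{kh}$. Then
\[
P*f(x,t)=\int_{-\infty}^tG(x,t-s,s)\,ds,\qquad P*\mu_h(x,t)=h\sum_{kh<t}G(x,t-kh,kh).
\]
The second expression is a Riemann sum for the first. So there is $h(E,\vep)\in(0,\vep)$, independent of $\mu$,
such that $|P*f-P*\mu_h|\le\vep$ in $\R^{n+1}$ whenever $h\le h(E,\vep)$. Applying Lemma~\ref{lem layer}(iv) to
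$\mu_h/(1+\vep)$, we find
\[
(P*\mu)*\rho_\vep\le(1+\vep)\,w_{E^{\vep,h}}+\vep .
\]
Since $P*\mu$ is continuous outside $E$ and $\mu$ is arbitrary, it follows that
$\liminf_jw_{E^{\vep_j,h_j}}\ge u_E$ outside $E$.

Lemma~\ref{lem compact} now gives the convergence, together with a measure $\mu_E\in\M(E)$ whose potential equals
$u_E$ outside $E$. For every $\mu\in\M(E)$ we have $P*\mu\le P*\mu_E$ outside $E$. By \eqref{far}, this implies
$\mu(E)\le\mu_E(E)$. Hence $\mu_E(E)=\capa(E)$, and \eqref{reading} follows.
\end{proof}

\section{The Minkowski convolution}

\subsection{A key lemma}

Let $\mathcal S$ be the class of upper semicontinuous functions $v:\R^{n+1}\to[0,1]$ such that
\begin{itemize}
\item $v$ attains the value $1$ and tends to zero at infinity;
\item $v$ is locally semiconvex and subharmonic in the open set $\{v<1\}$.
\end{itemize}
By Lemma~\ref{lem pot} and Proposition~\ref{prop approx}, this class contains $w_F$ for every nonempty layered set
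$F$, and $u_E$ for every nonempty compact set $E$. If $v_0,v_1\in\mathcal S$, then the supremum in \eqref{conv} is
attained whenever it is positive. Thus
\begin{equation}\label{sum level}
\{v_0\oplus v_1\ge l\}=\{v_0\ge l\}+\{v_1\ge l\}\quad\text{for }0<l\le1.
\end{equation}

\begin{lem}[Minkowski convolution preserves subharmonicity]\label{lem key}
Let $v_0,v_1\in\mathcal S$ and $v=v_0\oplus v_1$. Then $v$ is upper semicontinuous in $\R^{n+1}$ and subharmonic
in $\{v<1\}$.
\end{lem}

We first deduce the main results from this lemma, and prove it in Section~\ref{sec key}.

\subsection{Induction on the layers}

\begin{prop}[The layered case]\label{prop layer}
Let $F_0,F_1$ be nonempty $h$-layered sets. Then
\[
w_{F_0}\oplus w_{F_1}\le w_{F_0+F_1}\quad\text{in }\R^{n+1}.
\]
\end{prop}

\begin{proof}
We argue by induction on the total number of nonempty layers of $F_0$ and $F_1$. So we assume the assertion for all
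pairs of nonempty sets with a smaller total. Put
\[
F=F_0+F_1,\qquad T=\tau(F)=\tau(F_0)+\tau(F_1),\qquad v=w_{F_0}\oplus w_{F_1}.
\]

\noindent\textbf{Step 1.} We show that $v\le w_F$ in $\{t\le T\}$. Let $X_i=(x_i,t_i)$ satisfy $t_0+t_1\le T$, and
let $X=X_0+X_1$. We need to prove
\begin{equation}\label{goal}
\min\{w_{F_0}(X_0),w_{F_1}(X_1)\}\le w_F(X).
\end{equation}
If $X_0\in F_0$, then $X_0+F_1\subset F$, and Lemma~\ref{lem layer}(ii) gives
\[
w_{F_1}(X_1)=w_{X_0+F_1}(X)\le w_F(X).
\]
The case $X_1\in F_1$ is symmetric.

Suppose now that $X_0\notin F_0$ and $X_1\notin F_1$. Since $t_0+t_1\le T$, we have $t_i\le\tau(F_i)$ for at least
one index, say $i=0$. Let $F_0'$ be $F_0$ with its last layer removed. By Lemma~\ref{lem layer}(iii),
$w_{F_0}(X_0)=w_{F_0'}(X_0)$. If $F_0'$ is empty, this value is zero and \eqref{goal} holds. Otherwise the induction
hypothesis and Lemma~\ref{lem layer}(ii) give
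\[
\min\{w_{F_0'}(X_0),w_{F_1}(X_1)\}\le w_{F_0'+F_1}(X)\le w_F(X).
\]

\noindent\textbf{Step 2.} We show that $v\le w_F$ in $\{t>T\}$. By \eqref{sum level} and
Lemma~\ref{lem layer}(i), we have $\{v=1\}=F$. So Lemma~\ref{lem key} shows that $v$ is subharmonic in $\{t>T\}$ and
upper semicontinuous up to the boundary. By (S2), Step~1 and \eqref{formula},
\[
v(\cdot,T+r)\le P_r[v(\cdot,T)]\le P_r[w_F(\cdot,T)]=w_F(\cdot,T+r)\quad\text{for all }r>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm level}]
Let $E=E_0+E_1$. If $X_0\in E_0$, then $X_0+E_1\subset E$, and \eqref{level} follows from monotonicity and
\eqref{scaling}. The same applies if $X_1\in E_1$. So assume that $X_i\notin E_i$ for $i=0,1$.

Take $\vep_j\to0$, and put $h_j=\min_ih(E_i,\vep_j)$ and $F_{i,j}=E_i^{\vep_j,h_j}$. These sets are nonempty
because $h_j<\vep_j$, and $F_{0,j}+F_{1,j}\subset E^{2\vep_j}$. Propositions~\ref{prop approx} and~\ref{prop layer}
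and Lemma~\ref{lem compact} yield
\[
\min_iu_{E_i}(X_i)=\lim_{j\to\infty}\min_iw_{F_{i,j}}(X_i)
\le\limsup_{j\to\infty}w_{F_{0,j}+F_{1,j}}(X_0+X_1)\le u_E(X_0+X_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm BM}]
Let $r_i=\capa(E_i)^{1/n}$. If one of these numbers vanishes, \eqref{BM} holds because $E_0+E_1$ contains a
translate of each summand. Otherwise we apply \eqref{level} with $X_i=(0,r_it)$, multiply by $t^n$ and let
$t\to\infty$. By \eqref{reading},
\[
\frac{c_n\capa(E_0+E_1)}{(r_0+r_1)^n}\ge c_n .\qedhere
\]
\end{proof}

\subsection{Proof of the key lemma}\label{sec key}

\begin{proof}[Proof of Lemma~\ref{lem key}]
Put $g_i=1-v_i$. For $\gamma\ge2$, define
\[
G_\gamma(X)=\inf_{X_0+X_1=X}\big(g_0(X_0)^\gamma+g_1(X_1)^\gamma\big)^{1/\gamma}.
\]
Taking for $X_0$ a zero of $g_0$, we see that $G_\gamma\le1$. If $X$ stays bounded and $|X_0|\to\infty$, the
expression under the infimum tends to $2^{1/\gamma}>1$. Since the $g_i$ are lower semicontinuous, the infimum is
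attained and $G_\gamma$ is lower semicontinuous. Furthermore
\[
1-v\le G_\gamma\le2^{1/\gamma}(1-v).
\]
Thus $\{G_\gamma>0\}=\{v<1\}$, and $G_\gamma\to1-v$ uniformly as $\gamma\to\infty$. In particular $v$ is upper
semicontinuous. It suffices to verify the condition in (S1) for $G_\gamma$ at each point $X$ where
$G:=G_\gamma(X)>0$. Let $X=X_0+X_1$ be an optimal decomposition.

\medskip
\noindent\textbf{Case 1.} One of the values $g_i(X_i)$ vanishes, say $g_0(X_0)=0$. Then $g_1(X_1)=G>0$, so $g_1$ is
superharmonic near $X_1$. Since $G_\gamma(X+Y)\le g_1(X_1+Y)$, we get $m_\rho G_\gamma(X)\le G$ for small $\rho$.

\medskip
\noindent\textbf{Case 2.} Both values $g_i(X_i)$ are positive. Then $g_i$ is superharmonic and semiconcave near
$X_i$, and $g_i^\gamma$ is semiconcave there too. The function
\[
Y\mapsto g_0(X_0+Y)^\gamma+g_1(X_1-Y)^\gamma
\]
has a minimum at $Y=0$. Therefore every supergradient of $g_0^\gamma$ at $X_0$ equals every supergradient of
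$g_1^\gamma$ at $X_1$. Both superdifferentials are nonempty, so both consist of the same single vector. By
semiconcavity, $g_i$ is differentiable at $X_i$, and there is $q\in\R^{n+1}$ with
\[
g_i(X_i)^{\gamma-1}\nabla g_i(X_i)=G^\gamma q,\qquad i=0,1.
\]
Let $\theta_i=g_i(X_i)^\gamma/G^\gamma$, so that $\theta_0+\theta_1=1$. With these weights the two relative
increments agree to first order:
\[
e_i(Y):=\frac{g_i(X_i+\theta_iY)}{g_i(X_i)}-1=q\cdot Y+o(|Y|),\qquad i=0,1.
\]
We use the decomposition $X+Y=(X_0+\theta_0Y)+(X_1+\theta_1Y)$ and apply Taylor's formula around
$1+\theta_0e_0+\theta_1e_1$. For small $Y$ this gives
\begin{align*}
G_\gamma(X+Y)&\le G\big(\theta_0(1+e_0)^\gamma+\theta_1(1+e_1)^\gamma\big)^{1/\gamma}\\
&\le G\big(1+\theta_0e_0+\theta_1e_1+C(e_0-e_1)^2\big).
\end{align*}
The last term is $o(|Y|^2)$. By superharmonicity, each $e_i$ has nonpositive mean on small spheres centered at the
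origin. Hence $m_\rho G_\gamma(X)\le G+o(\rho^2)$, as required.
\end{proof}

\section{Applications}\label{sec app}

\subsection{Hitting probabilities}

The following identification belongs to standard probabilistic potential theory. We include a short derivation.

\begin{lem}\label{lem prob}
For every nonempty compact set $E\subset\R^{n+1}$,
\begin{equation}\label{hitting}
u_E(x,t)=\mathbb P\big((x+C_r,t-r)\in E\text{ for some }r\ge0\big).
\end{equation}
Moreover $S(K,T)=\capa(K\times[0,T])$ for every nonempty compact set $K\subset\R^n$ and every $T\ge0$.
\end{lem}

\begin{proof}
Denote the right side of \eqref{hitting} by $\pi_E(x,t)$. For a layered set $F$, the Markov property,
\eqref{recursion} and \eqref{formula} give $\pi_F=w_F$.

Both sides of \eqref{hitting} equal one on $E$, so fix $X\notin E$. By right continuity, a path that meets $E$ stays
in $E^\vep$ during a time interval of positive length. It therefore meets $E^{\vep,h}$ for all small $h$. Hence
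\[
\pi_E(X)\le\liminf_{h\to0}w_{E^{\vep,h}}(X)\le\limsup_{h\to0}w_{E^{\vep,h}}(X)\le\pi_{E^\vep}(X).
\]
L\'evy processes are almost surely continuous along bounded increasing sequences of stopping times
\cite[Chapter~I]{Be}. Applied to the entrance times of $E^\vep$, which are bounded when finite, this shows that
$\pi_{E^\vep}(X)\to\pi_E(X)$ as $\vep\to0$. Now \eqref{hitting} follows from Proposition~\ref{prop approx}.

Let $E=K\times[0,T]$ and $t>T$. By Proposition~\ref{prop approx} and Fubini's theorem,
\[
\capa(E)=\int_{\R^n}u_E(x,t)\,dx=\mathbb E\,\Big|\bigcup_{t-T\le r\le t}(K-C_r)\Big|.
\]
The right side equals $S(K,T)$, because the process is symmetric and has stationary increments.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor qc}]
Let $0<\lambda<1$. Since $E=(1-\lambda)E+\lambda E$, Theorem~\ref{thm level} and \eqref{scaling} give
\[
u_E((1-\lambda)X+\lambda Y)\ge\min\{u_E(X),u_E(Y)\}.
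\]
For the second assertion, take $E=K\times[0,T]$ with $T$ arbitrarily large, and use \eqref{hitting} for
$0\le t\le T$.
\end{proof}

\subsection{Cauchy sausages and the case of equality}

We begin with a consequence of equality that holds for all compact sets. Its proof uses the classical equation for
the support functions of the level sets of a harmonic function; compare \cite{CS,LS}.

\begin{prop}[Rigidity in the future]\label{prop rigid}
Let $E_0,E_1$ be compact sets of positive capacity for which equality holds in \eqref{BM}. Then there are $c>0$ and
$b\in\R^{n+1}$ such that the equilibrium potentials of the three sets
\begin{equation}\label{three}
G_0=E_0,\qquad G_1=\frac{E_1-b}{c},\qquad G_2=\frac{E_0+E_1-b}{1+c}
\end{equation}
coincide in the half-space $\{t>\max_i\tau(G_i)\}$.
\end{prop}

\begin{proof}
Put $E_2=E_0+E_1$ and $T=\tau(E_2)$. For $i=0,1,2$, write $u_i=u_{E_i}$ and $r_i=\capa(E_i)^{1/n}$. By assumption
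$r_2=r_0+r_1$. Let $v=u_0\oplus u_1$.

\medskip
\noindent\textbf{Step 1.} We claim that $v=u_2$ in $\{t>T\}$. In this half-space $u_2$ is harmonic, and $u_2<1$ by
the strong maximum principle. Theorem~\ref{thm level} and Lemma~\ref{lem key} show that $d=u_2-v$ is nonnegative and
superharmonic there. If $d$ does not vanish identically, then it is positive, and (S2) gives
\[
d(0,t)\ge P_{t-T-1}[d(\cdot,T+1)](0)\ge\delta t^{-n}
\]
for some $\delta>0$ and all large $t$. On the other hand, \eqref{reading} implies
\[
t^nd(0,r_2t)\le t^nu_2(0,r_2t)-\min_{i=0,1}t^nu_i(0,r_it)\to0\quad\text{as }t\to\infty.
\]
This contradiction proves the claim.

\medskip
\noindent\textbf{Step 2.} We describe the tops of the low level sets. Let
\[
H_i(\xi,l)=\max\{\xi\cdot X:u_i(X)\ge l\},\qquad \xi\in\R^{n+1},\ 0<l<1.
\]
Put $e=(0,1)$ and $R_i=r_i(c_n/l)^{1/n}$. As $l\to0$, the functions $u_i(R_iX)/l$ converge to $t_+|X|^{-n-1}$
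uniformly in $\{|X|\ge1/2\}$, and in $C^2$ near $e$. On the set $\{t_+|X|^{-n-1}\ge1\}$, the coordinate $t$ attains
its maximum only at $e$. At that point the limit function has nonzero gradient, and all principal curvatures of its
level set equal $(n+1)/n$.

By the implicit function theorem, there are therefore $l_0>0$ and a connected neighborhood $\omega$ of $e$ in the
unit sphere such that the following holds for $(\xi,l)\in\omega\times(0,l_0)$.
\begin{itemize}
\item The maximum defining $H_i$ is attained at a unique point $X_i(\xi,l)=\nabla_\xi H_i$, which depends smoothly
on $(\xi,l)$. Its time coordinate exceeds $\tau(E_i)$ and tends to infinity as $l\to0$.
\item The matrix $M_i=\nabla^2_\xi H_i|_{\xi^\perp}$ is positive definite, $a_i=\partial_lH_i$ is negative, and
$\nabla u_i(X_i)=\xi/a_i$.
\end{itemize}
Theorem~\ref{thm level} gives $H_2\ge H_0+H_1$. Step~1 and \eqref{sum level}, applied at $X_2(\xi,l)$, give the
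reverse inequality. Thus
\begin{equation}\label{add}
H_2=H_0+H_1\quad\text{in }\omega\times(0,l_0).
\end{equation}

\noindent\textbf{Step 3.} Let $z_i\in\xi^\perp$ be the spherical gradient of $a_i$, so that
$\partial_lX_i=a_i\xi+z_i$. Differentiating $\nabla u_i(X_i)=\xi/a_i$ in $\xi$ and in $l$, we find
\[
\nabla^2u_i|_{\xi^\perp}=\frac{M_i^{-1}}{a_i},\qquad
\nabla^2u_i(\xi,\xi)=\frac{z_i\cdot M_i^{-1}z_i-\partial_la_i}{a_i^3}.
\]
Hence the Laplace equation reads
\begin{equation}\label{support}
\partial_la_i=a_i^2\tr M_i^{-1}+z_i\cdot M_i^{-1}z_i,\qquad i=0,1,2.
\end{equation}
By \eqref{add}, each of $a_i$, $\partial_la_i$, $z_i$, $M_i$ for $i=2$ is the sum of its values for $i=0,1$. For
any $y_0,y_1\in\xi^\perp$, with $y_2=y_0+y_1$ and $\eta_i=M_i^{-1}y_i$, we have
\[
y_0\cdot\eta_0+y_1\cdot\eta_1-y_2\cdot\eta_2=\sum_{i=0,1}(\eta_i-\eta_2)\cdot M_i(\eta_i-\eta_2)\ge0 .
\]
We apply this with $y_i=z_i$, and with $y_i=a_i\zeta$ for $\zeta$ in an orthonormal basis of $\xi^\perp$. By
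\eqref{support}, the left sides add up to zero. Therefore
\[
a_0M_0^{-1}=a_1M_1^{-1},\qquad M_0^{-1}z_0=M_1^{-1}z_1.
\]
Put $c=a_1/a_0>0$. Then $M_1=cM_0$ and $z_1=cz_0$, and \eqref{support} gives $\partial_la_1=c\,\partial_la_0$. The
last two relations show that $c$ is constant. Consequently $H_1-cH_0$ does not depend on $l$ and has zero Hessian in
$\xi$. It is homogeneous of degree one, so it equals $b\cdot\xi$ for some $b\in\R^{n+1}$.

It follows that $X_1=cX_0+b$ and $X_2=(1+c)X_0+b$. Hence
\[
u_0(X)=u_1(cX+b)=u_2((1+c)X+b)
\]
at all points $X=X_0(\xi,l)$. These points fill an open set that reaches arbitrarily large times. The conclusion
follows from \eqref{scaling} and the analyticity of harmonic functions.
\end{proof}

A cylinder can be located from its potential in the future. For a compact cylinder $G=L\times[\alpha,\beta]$ with
$\alpha\le\beta$, let
\[
Z(G)=\Big\{x\in\R^n:\ \limsup_{(y,s)\to(x,\beta),\ s>\beta}u_G(y,s)=1\Big\}.
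\]

\begin{lem}\label{lem Z}
If $\capa(G)>0$, then $u_G<1$ outside $G$, and $Z(G)$ is a nonempty closed subset of $L$.
\end{lem}

\begin{proof}
The complement of $G$ is connected. There $u_G$ is continuous, subharmonic and at most one, and it tends to zero at
infinity. So $u_G<1$ outside $G$ by the strong maximum principle. In particular the closed set $Z(G)$ lies in $L$.
To see that it is nonempty, it is enough to show that $m:=\sup_{\{t>\beta\}}u_G$ equals one. Note that $m>0$.

Let $\mu\in\M(G)$, $t\le\beta$ and $\delta>0$. Restrict $\mu$ to the times $s\le t-\delta$ and translate it forward in
time by $\beta-t+\delta$. The resulting measure belongs to $\M(G)$, so its potential at $(x,\beta+\delta)$ is at most
$m$. Letting $\delta\to0$, we obtain $P*\mu(x,t)\le m$. The same bound holds for $t>\beta$ by the definition of $m$.
Thus $\mu/m\in\M(G)$ for every $\mu\in\M(G)$. Since $0<\capa(G)<\infty$, this forces $m=1$.
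\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm sausage}]
By Lemma~\ref{lem prob}, inequality \eqref{sausage} is \eqref{BM} for $E_i=K_i\times[0,T_i]$. By \eqref{scaling},
homothetic convex cylinders give equality.

Conversely, assume that equality holds and that both terms are positive. The sets in \eqref{three} are cylinders
$G_i=L_i\times[\alpha_i,\beta_i]$, and
\[
G_2=(1-\lambda)G_0+\lambda G_1,\qquad\lambda=\frac{c}{1+c}.
\]
Their potentials coincide in $\{t>\beta\}$, where $\beta=\max_i\beta_i$. By Lemma~\ref{lem Z}, this common potential
has upper limit one at some point of $\{t=\beta\}$. If $\beta_i<\beta$ for some $i$, then $u_{G_i}$ would be continuous
and less than one at that point. Hence $\beta_i=\beta$ for all $i$, and the three sets $Z(G_i)$ are one and the same
set $Z$.

For $y\in L_1$, the cylinder $(1-\lambda)G_0+\lambda(y,\beta)$ lies in $G_2$ and has last time $\beta$. By
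monotonicity and \eqref{scaling}, $(1-\lambda)Z+\lambda y\subset Z$. The same argument applies to $y\in L_0$, so
\[
(1-\lambda)Z+\lambda L_1\subset Z,\qquad(1-\lambda)L_0+\lambda Z\subset Z .
\]
Since $Z$ is nonempty and closed, iteration of these inclusions gives $L_0\cup L_1\subset Z$. By Lemma~\ref{lem Z} we
conclude that $L_0=L_1=Z$. The closed set $Z$ satisfies $(1-\lambda)Z+\lambda Z\subset Z$, so it is convex.

It remains to show that $\alpha_0=\alpha_1$. By \eqref{reading}, $\capa(G_0)=\capa(G_1)$. So it suffices to prove that
$f(T)=S(Z,T)^{1/n}$ is strictly increasing on $[0,\infty)$. This function is nondecreasing, and it is concave by
\eqref{sausage} and \eqref{scaling}. It is also unbounded. Indeed, for any $k$, the sum of $k$ sufficiently distant
time translates of $\mu_{G_0}$ has potential at most $2$, so $S(Z,T)\ge k\capa(G_0)/2$ for large $T$. An unbounded
nondecreasing concave function is strictly increasing. Thus $G_0=G_1$, which is the assertion.
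\end{proof}

\subsection{An inequality of Urysohn type}

Among sets of given volume, balls minimize $S(\cdot,T)$ \cite{DSS}. The Brunn--Minkowski inequality gives a sharp
bound in the opposite direction.

\begin{cor}\label{cor urysohn}
Let $n\ge2$ and $T\ge0$. Let $K\subset\R^n$ be a convex body, and let $B$ be a ball with the same mean width. Then
$S(K,T)\le S(B,T)$, with equality only if $K$ is a ball.
\end{cor}

\begin{proof}
Center $B$ at the origin. By Hadwiger's theorem \cite[Section~3.3]{Sch}, there is a sequence $K_j$ of Minkowski means
of finitely many rotations of $K$ that converges to $B$. Thus $K_j\subset(1+\delta_j)B$ with $\delta_j\downarrow0$. By
rotation invariance, \eqref{sausage} and \eqref{scaling},
\[
S(K,T)\le S(K_j,T)\le(1+\delta_j)^nS(B,T).
\]
This proves the inequality.

Suppose that equality holds. For every rotation $\varrho$, the body $(K+\varrho K)/2$ has the same mean width as $K$,
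so
\[
S(K,T)\le S\big((K+\varrho K)/2,T\big)\le S(B,T)=S(K,T).
\]
By Theorem~\ref{thm sausage}, $\varrho K$ is homothetic to $K$, and hence a translate of $K$. Placing the centroid of
$K$ at the origin, we get $\varrho K=K$ for all $\varrho$.
\end{proof}

\subsection{The stationary limit}

Let $n\ge2$, and put
\[
k(x)=\int_0^\infty P(x,t)\,dt=\frac{c_n}{n-1}|x|^{1-n}.
\]
The Riesz capacity of order one of a compact set $K\subset\R^n$ is
\[
\mathcal C(K)=\sup\{\sigma(K):\sigma\ge0,\ \operatorname{supp}\sigma\subset K,\ k*\sigma\le1\}.
\]
For convex bodies, the following inequality is due to Novaga and Ruffini \cite{NR}.

\begin{cor}\label{cor riesz}
For all nonempty compact sets $K_0,K_1\subset\R^n$,
\[
\mathcal C(K_0+K_1)^{\frac1{n-1}}\ge\mathcal C(K_0)^{\frac1{n-1}}+\mathcal C(K_1)^{\frac1{n-1}}.
\]
\end{cor}

\begin{proof}
We first recall why $S(K,T)/T\to\mathcal C(K)$ as $T\to\infty$. If $\sigma$ is admissible for $\mathcal C(K)$, then
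$\sigma\otimes\mathbf 1_{[0,T]}\,dt\in\M(K\times[0,T])$. So $S(K,T)\ge T\,\mathcal C(K)$.

Conversely, let $T\sigma_T$ be the projection of $\mu_{K\times[0,T]}$ onto $\R^n$, and let
$k_R=\int_0^RP(\cdot,t)\,dt$. Integrating the potential of $\mu_{K\times[0,T]}$ over $0<t<T+R$, we get
$k_R*\sigma_T\le1+R/T$. Hence the masses of the $\sigma_T$ stay bounded as $T\to\infty$. By lower semicontinuity,
every weak limit point $\sigma$ satisfies $k_R*\sigma\le1$ for all $R$, and therefore $k*\sigma\le1$. This gives
$\limsup_{T\to\infty}S(K,T)/T\le\mathcal C(K)$.

Now let $r_i=\mathcal C(K_i)^{1/(n-1)}$. We may assume that both numbers are positive. Apply \eqref{sausage} with
$T_i=r_iT$, divide by $T^{1/n}$ and let $T\to\infty$. We obtain
\[
\big((r_0+r_1)\,\mathcal C(K_0+K_1)\big)^{1/n}\ge r_0+r_1,
\]
which is the claim.
\end{proof}

\begin{rmk}
Minkowski addition commutes with linear maps of space-time. Theorems~\ref{thm level} and~\ref{thm BM} therefore also
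hold for $\partial_t+b\cdot\nabla+(-\operatorname{div}A\nabla)^{1/2}$, where $b\in\R^n$ is constant and $A$ is a
constant positive definite matrix.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints,
\emph{J. Math. Pures Appl.} 76 (1997), 265--288.

\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, London, 2001.

\bibitem{Be} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{B0} C. Borell, Convex set functions in $d$-space, \emph{Period. Math. Hungar.} 6 (1975), 111--136.

\bibitem{B1} C. Borell, Brownian motion in a convex ring and quasi-concavity, \emph{Comm. Math. Phys.} 86 (1982),
143--147.

\bibitem{B2} C. Borell, Capacitary inequalities of the Brunn--Minkowski type, \emph{Math. Ann.} 263 (1983), 179--184.

\bibitem{B3} C. Borell, Hitting probabilities of killed Brownian motion: a study on geometric regularity,
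\emph{Ann. Sci. \'Ecole Norm. Sup.} 17 (1984), 451--467.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems,
including inequalities for log concave functions, and with an application to the diffusion equation,
\emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{CJL} L. A. Caffarelli, D. Jerison and E. H. Lieb, On the case of equality in the Brunn--Minkowski inequality
for capacity, \emph{Adv. Math.} 117 (1996), 193--207.

\bibitem{CMS} C. Chen, X.-N. Ma and P. Salani, On space-time quasiconcave solutions of the heat equation,
\emph{Mem. Amer. Math. Soc.} 259 (2019).

\bibitem{CS} A. Colesanti and P. Salani, The Brunn--Minkowski inequality for $p$-capacity of convex bodies,
\emph{Math. Ann.} 327 (2003), 459--479.

\bibitem{DSS} A. Drewitz, P. Sousi and R. Sun, Symmetric rearrangements around infinity with applications to L\'evy
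processes, \emph{Probab. Theory Related Fields} 158 (2014), 637--664.

\bibitem{ILS} K. Ishige, Q. Liu and P. Salani, Parabolic Minkowski convolutions of viscosity solutions to fully
nonlinear equations, arXiv preprint, March 2019.

\bibitem{IS1} K. Ishige and P. Salani, Is quasi-concavity preserved by heat flow?, \emph{Arch. Math.} 90 (2008),
450--460.

\bibitem{IS2} K. Ishige and P. Salani, Parabolic Minkowski convolutions of solutions to parabolic boundary value
problems, \emph{Adv. Math.} 287 (2016), 640--673.

\bibitem{LS} M. Longinetti and P. Salani, On the Hessian matrix and Minkowski addition of quasiconvex functions,
\emph{J. Math. Pures Appl.} 88 (2007), 276--292.

\bibitem{MP} J. Mateu and L. Prat, Removable singularities for solutions of the fractional heat equation in time
varying domains, \emph{Potential Anal.} 60 (2024).

\bibitem{NR} M. Novaga and B. Ruffini, Brunn--Minkowski inequality for the $1$-Riesz capacity and level set convexity
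for the $1/2$-Laplacian, \emph{J. Convex Anal.} 22 (2015), 1125--1134.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition, Cambridge
University Press, 2014.

\bibitem{H1} \emph{Regularity and convexity of solutions to the homogeneous $k$-Hessian equation}, preprint,
arXiv:2612.43400.

\bibitem{H2} \emph{Brunn--Minkowski inequalities and rigidity for real $k$-Hessian capacity and its renormalized
radius}, preprint, arXiv:2612.38374.

\end{thebibliography}

\end{document}
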